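\documentclass[twocolumn,amssymb,amsmath]{revtex4}

\begin{document}
\title{Chiral Splitting and Linewidths of Scarred Resonances at the Critical Angle in a Stadium-Shaped Microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a large dielectric stadium whose straight segments are comparable to the wavelength has resonances scarred on polygons at the critical angle for total internal reflection. Their positions, profiles and far fields follow from a single one-dimensional operator, and their quality factors grow as $k^{4/3}$. In every such resonance the two chiral components are rotated against their directions of propagation by an angle of order $k^{-1/3}$. We also obtain a selection rule for the rotation in a wider class of resonances, and a universal beam shape which emerges when the polygon moves above the critical angle. All results are derived from the Helmholtz equation without a ray-wave hypothesis.
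\end{abstract}

\maketitle

Deformed dielectric microcavities serve both as sources of directional light and as model systems of open wave chaos\cite{Cao15}. Their resonances are often scarred\cite{He84}, i.e., concentrated near an unstable periodic orbit. When the orbit meets the boundary near the critical angle, part of the scar leaks out at each bounce, and the pattern differs from that of a closed billiard.

Lee et al.\cite{Lee05} found a clear example in numerical solutions for a stadium. In the resonances which they called type-I, the two chiral components are rotated away from the orbit, backward for a diamond scar and forward for a rectangle scar. In the type-II resonances, far above the critical angle, the emission no longer reflects the scar. They explained both effects by the steady probability distribution (SPD) of rays\cite{Lee04}. The SPD contains no wavelength, however, and does not give the size of the rotation.

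Later studies have developed this picture in several ways. Shifted orbits arise when the Goos-H\"anchen shift and Fresnel filtering are added to the ray dynamics\cite{ray}. Generalizations of the SPD are conjectured, with strong numerical support, to describe chaotic resonances of all lifetimes\cite{Ke}. Most recently, localization at the critical line of a spiral cavity was traced, through a lattice model, to the interplay of momentum drift and loss\cite{Ryu26}. There are also formal perturbation theories for deformed disks\cite{pert}, and existence theorems for almost real resonances of smooth convex cavities\cite{Po99}. To our knowledge, neither the existence of type-I resonances nor the sign and size of their splitting has been derived from the wave equation.

In this Letter, we give such a derivation for the diamond and for infinitely many other polygons. We take the limit of large radius at a fixed ratio of the straight segment to the wavelength. The averaging of the deformation over a polygon is due to Prange, Narevich and Zaitsev\cite{Pr99}, who found triangular wells and power-law momentum tails in the closed stadium. The new elements are the treatment of the critical line, its consequences for the splitting and the emission, and the control of the errors.

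The stadium has semicircles of radius $1$ and straight segments of length $2a$. The polar angle $\theta$ is measured from the middle of a segment. A TM resonance is an outgoing solution of $(\nabla^2+k^2\epsilon)\psi=0$, with $\epsilon=n^2$ inside and $\epsilon=1$ outside. Here $k$ is the vacuum wavenumber, and we put $\Gamma=-{\rm Im}\,k$. We work in one symmetry class, so that $\psi$ is even or odd in $\theta$ and contains only angular momenta $\nu\equiv\sigma$ (mod 2). The positive chiral component $\psi^+$ is the part with $\nu>0$, and the negative one is its mirror image up to sign.

Fix coprime integers $0<j<N$, and put $\beta=\pi j/2N$ and $\kappa=\tan\beta$. The polygon under study advances by $2\beta$ per bounce, and its incident angle is $\pi/2-\beta$. With a real reference wavenumber $K\to\infty$ and fixed $\alpha>0$ and real $t_0$, we set
\begin{equation}
\begin{gathered}
h=1/K,\qquad \mu=(K/2)^{1/3},\\
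a=\alpha h,\qquad n\cos\beta=1+t_0\mu h .
\end{gathered}
\end{equation}
Thus $t_0$ measures the height of the polygon above the critical line. The phases collected in $N$ bounces will be
\begin{align}
\Theta(k)&=N\Big(2nk\sin\beta-\frac{\pi}{2}\Big)+2\kappa\alpha\cot\frac{\pi}{2N}-\pi j\sigma,\nonumber\\
V(\theta)&=2\kappa\alpha\Big[\sum_{l=1}^{N}|\sin(\theta+\theta_l)|-\cot\frac{\pi}{2N}\Big],
\end{align}
where $\theta_l=\pi l/N$. For $|\theta|\le\pi/N$ the sum equals $\cos(|\theta|-\pi/2N)/\sin(\pi/2N)$. Hence $V$ vanishes only at the vertices $\theta_l$, near which $V\simeq2\kappa\alpha|\theta-\theta_l|$. It stays below $2\pi$ if
\begin{equation}
\kappa\alpha\tan(\pi/4N)<\pi .
\label{cond}
\end{equation}

For $N=2$ the $\theta_l$ are the vertices of the diamond orbit, which is unstable for every $a>0$, and Eq.~(\ref{cond}) allows $\alpha$ up to $7.58$. The diamond resonance of Ref.~\cite{Lee05} has $n=\sqrt2$, $a=0.1$ and ${\rm Re}\,nk=91.68$. It corresponds to $t_0=0$ and $\alpha=6.48$, inside this range, although $\mu\simeq3.2$ is only moderately large.

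The openness enters through Fock's function $w={\rm Ai}-i\,{\rm Bi}$\cite{Fock}. We define
\begin{equation}
F(t)=\frac{w'(t)}{w(t)},\qquad
{\cal T}(t)=-{\rm Im}\,F(t)=\frac{1}{\pi|w(t)|^2},
\end{equation}
and, on $L^2(\mathbb R)$ with $t=-i\,d/dx$,
\begin{equation}
{\cal H}=(t-t_0)^2-4F(t)+g|x|,\qquad g=4\kappa^2\alpha/N .
\label{H}
\end{equation}
Our results are the following four statements.

(i) ${\cal H}$ has infinitely many eigenvalues $E$, all with ${\rm Im}\,E>0$. Assume Eq.~(\ref{cond}), and let $K\to\infty$ through the solutions of $\Theta(K)\in2\pi\mathbb Z$. Then for each $E$ the stadium has resonances
\begin{equation}
k=K-\frac{E+o(1)}{4\kappa^2\mu},
\label{res}
\end{equation}
with quality factor $Q\simeq2\kappa^2K\mu/{\rm Im}\,E\propto K^{4/3}$. Conversely, if a sequence of resonances has this form with ${\rm Im}\,E>0$, then $E$ is an eigenvalue. Along a subsequence there is a normalized eigenfunction $\varphi$ such that, on the boundary near each vertex,
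\begin{equation}
\psi^+\simeq c_l\,\mu^{1/2}e^{iK\theta}\varphi\big(\mu(\theta-\theta_l)\big),\qquad |c_l|=1 .
\label{prof}
\end{equation}
The far field of $\psi^+$ consists of beams in the directions $\phi=\theta_l+\pi/2+y/\mu$, with
\begin{equation}
P_{far}\propto\Big|\int dt\,e^{ity}\,\hat\varphi(t)/w(t)\Big|^2 ,
\label{far}
\end{equation}
where $\hat\varphi$ is the Fourier transform. Both amplitudes hold with a relative $L^2$ error, over the whole circle, which tends to zero.

(ii) Every eigenfunction of ${\cal H}$ satisfies
\begin{equation}
\langle{\rm sgn}\,x\rangle=\frac{8}{g}\big(\langle t{\cal T}\rangle-\langle t\rangle\langle{\cal T}\rangle\big)<0 .
\label{sum}
\end{equation}
The median of each spot of $|\psi^+|^2$ therefore lies behind the vertex by an angle of exact order $K^{-1/3}$. The negative component is rotated in the opposite way.

(iii) Let $\alpha$ be arbitrary, and take any sequence of resonances with ${\rm Re}\,k=K$ and
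\begin{equation}
K^{-1/2}\ll\Gamma\ll K^{-1/4}.
\label{win}
\end{equation}
Every weak limit of the normalized boundary intensity $|\psi^+|^2$ is carried by finitely many points, and none of them lies in an open arc where $V'>0$.

(iv) Let $t_0\to\infty$ after $K\to\infty$. For each zero $a'_m$ of ${\rm Ai}'$, ${\cal H}$ has an eigenfunction asymptotic to a multiple of $e^{it_0x}{\rm Ai}(g^{1/3}|x|+a'_m)$, with
\begin{equation}
{\rm Im}\,E\simeq\frac{33\,g^{7/3}}{512\,|a'_m|}\,t_0^{-13/2}.
\label{tail}
\end{equation}
In the variable $Y=-y/\sqrt{t_0}$, its normalized beam tends to a distribution independent of $m$ and $g$,
\begin{equation}
P_{far}\propto Y^2/(1+Y^2)^8,\qquad Y>0 .
\label{univ}
\end{equation}

We begin with the properties of ${\cal H}$. The Airy asymptotics\cite{DLMF} give $F\simeq\sqrt t$ for $t\to\infty$, $F\simeq-i\sqrt{|t|}$ for $t\to-\infty$, and $F^{(p)}=O((1+|t|)^{1/2-p})$. The formula\cite{DLMF}
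\[
|w(t)|^2=\pi^{-3/2}\int_0^\infty s^{-1/2}e^{ts-s^3/12}\,ds
\]
shows that ${\cal T}$ is positive and strictly decreasing.

The operator ${\cal H}_0=t^2+g|x|$ is self-adjoint on the functions with $\varphi,\varphi'',x\varphi\in L^2$. Its $m$th eigenvalue grows as $m^{2/3}$, so its inverse is Hilbert-Schmidt. Keldysh's theorem\cite{GK} states that a relatively compact perturbation of such an operator has discrete spectrum and a complete set of root vectors. It applies because ${\cal H}-{\cal H}_0=O(1+|t|)$, and so there are infinitely many eigenvalues.

The scalar product of ${\cal H}\varphi=E\varphi$ with $\varphi$ gives ${\rm Im}\,E=4\langle{\cal T}\rangle>0$. In the product with $t\varphi$ we use
${\rm Im}(|x|\varphi,t\varphi)=\frac12\int|x|(|\varphi|^2)'dx=-\frac12\langle{\rm sgn}\,x\rangle$ and find
\[
4\langle t{\cal T}\rangle-\tfrac g2\langle{\rm sgn}\,x\rangle=4\langle{\cal T}\rangle\langle t\rangle .
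\]
This is the identity in Eq.~(\ref{sum}). The covariance equals
\[
\tfrac12\iint(t-t')[{\cal T}(t)-{\cal T}(t')]\,|\hat\varphi(t)\hat\varphi(t')|^2dt\,dt',
\]
which is strictly negative. The statement about the median then follows from Eq.~(\ref{prof}). Physically, Eq.~(\ref{sum}) is a torque balance. Fresnel filtering raises the mean angular momentum at every bounce, and the beam has to sit where the boundary lowers it again.

Next we reduce the Helmholtz equation to a map on the circle. Throughout the reduction we assume only $|k-K|\le1$ and Eq.~(\ref{win}). The sign $\lesssim$ hides constants independent of $K$.

The boundary lies in the layer $0\le\tau\le\alpha$, where $r=1+h\tau$. It is a uniformly Lipschitz graph $\tau=d(\theta)+O(h)$, with $d=\alpha|\sin\theta|$. On the two sides of the layer the field is a Bessel and a Hankel series. Let $L=-i\partial_\theta$, and let $D$ and $Z$ be the functions of $L$ with values
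\[
D_\nu=hnk\frac{J'_\nu(nk)}{J_\nu(nk)},\qquad
Z_\nu=hz\frac{H^{(1)\prime}_\nu(z)}{H^{(1)}_\nu(z)},
\]
where $z=k(1+a)$. A resonance is exactly a nonzero field $u$ in the layer with $B(u,f)=0$ for all $f$, where
\begin{align}
B(u,f)={}&\iint\Big[ru'\bar f'+\Big(\frac{h^2L^2}{r}-h^2k^2r\epsilon\Big)u\,\bar f\,\Big]d\tau\,d\theta\nonumber\\
&+(Du(0),f(0))-(Zu(\alpha),f(\alpha))
\end{align}
and primes denote $\partial_\tau$.

In the layer we use $\|u\|^2=\iint(|u|^2+|u'|^2)$, which controls the traces on all graphs. On the circle we use the $L^2$ norm. The defect of an approximate solution is $\delta(u)=\sup_f|B(u,f)|/\|f\|$. By the Riesz representation there is a function $v$ with
\begin{equation}
\begin{gathered}
u'=v/r+f_1,\quad v'=(h^2L^2/r-h^2k^2r\epsilon)u+f_2,\\
v(0)=Du(0),\qquad v(\alpha)=Zu(\alpha),
\end{gathered}
\label{sys}
\end{equation}
where $f_1$ and $f_2$ are $O(\delta(u))$ in $L^2$. If $hL$ is bounded on $u$, Gronwall's inequality bounds $u$ and $v$ by their values at either end and by $\delta(u)$.

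Three estimates are needed. The first concerns cutoffs. Suppose that $b(\nu)$ is bounded, that $b'$ is supported on a set of length $O(\Lambda)$, and that $|b'|\lesssim\Lambda^{-1}$ and $|b''|\lesssim\Lambda^{-2}$. Write $b(L)=\int\check b(s)e^{-isL}ds$. Then $\int|s\check b|\,ds\lesssim(\|b'\|_2\|b''\|_2)^{1/2}\lesssim\Lambda^{-1}$, and hence
\begin{equation}
\|[b(L),q(\theta)]\|\lesssim1/\Lambda
\label{com}
\end{equation}
for any uniformly Lipschitz $q$, which may be operator valued. Although $\epsilon$ is discontinuous, the form $\int r\epsilon u\bar f\,d\tau$ on $H^1(0,\alpha)$ is Lipschitz in $\theta$. Therefore
\begin{equation}
\delta(b(L)u)\lesssim e_\Lambda\equiv\delta(u)+\|u\|/\Lambda .
\label{cut}
\end{equation}

The second estimate comes from the uniform Airy and Debye expansions\cite{DLMF}. With $t=(|\nu|-K)/\mu$ they give, up to $O(h^{1/2})$,
\begin{equation}
Z_\nu=\begin{cases}
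i\sqrt{1-h^2\nu^2},&|\nu|\le K-\sqrt K,\\
-F(t)/\mu,&\big||\nu|-K\big|\le2\sqrt K,\\
-\sqrt{h^2\nu^2-1},&K+\sqrt K\le|\nu|\le3nK .
\end{cases}
\label{Z}
\end{equation}
They also give ${\rm Re}\,Z_\nu\le-c<0$ for all $|h\nu|$ above any fixed number greater than $1$.

The third concerns the interior. Put $X=J_\nu(nkr)/J_\nu(nk)$ and $I_\nu=\int_0^1|X|^2r\,dr$. Green's identity reads
\[
D_\nu/h=\int_0^1\big(|X_r|^2+\nu^2|X|^2/r^2\big)r\,dr-n^2k^2I_\nu .
\]
It gives ${\rm Im}\,D_\nu=(2n^2+o(1))\Gamma I_\nu$, and ${\rm Re}\,D_\nu\ge0$ if $\nu^2\ge{\rm Re}(nk)^2$. Moreover, the $r$ derivative of $|rX_r|^2+[r^2{\rm Re}(nk)^2-\nu^2]|X|^2$ is
\[
2r|X|^2\,{\rm Re}(nk)^2+2r^2\,{\rm Im}(X\bar X_r)\,{\rm Im}(nk)^2 .
\]
We integrate this and bound $X_r$ by Green's identity. Since $\Gamma\to0$, we obtain, uniformly in $\nu$,
\begin{multline}
|D_\nu|^2+{\rm Re}(hnk)^2-h^2\nu^2\\
=(2n^2+o(1))I_\nu+O(h|D_\nu|).
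\label{rel}
\end{multline}
Define the stored intensity $I(u)=\sum I_\nu|u_\nu(0)|^2$ and the emitted flux $P(u)=\sum{\rm Im}\,Z_\nu|u_\nu(\alpha)|^2$. The imaginary part of $B(u,u)$ gives the energy balance
\begin{equation}
\big|(2n^2+o(1))\Gamma I(u)-P(u)\big|\lesssim\delta(u)\|u\|+h\|u\|^2 .
\label{bal}
\end{equation}

We can now show that the linewidth alone confines a resonance to the critical line. Choose any $\Lambda$ with
\begin{equation}
\Gamma^{-1}+K\Gamma^2\ll\Lambda\le\sqrt K .
\label{Lam}
\end{equation}
Split $u=u_1+u_2+u_3+u_4$ by cutoffs obeying Eq.~(\ref{cut}). Their supports lie in $|\nu|\le K-\Lambda$, $||\nu|-K|\le2\Lambda$, $K+\Lambda\le|\nu|\le3nK$ and $|\nu|\ge2nK$, respectively.

For $u_1$, Eq.~(\ref{Z}) gives ${\rm Im}\,Z_\nu\gtrsim\sqrt{\Lambda/K}\gg\Gamma$. Equation (\ref{rel}) gives $I_\nu\lesssim1+|D_\nu|^2$, so integration of Eq.~(\ref{sys}) from $\tau=\alpha$ yields
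\[
\|u_1\|^2+I(u_1)\lesssim\|u_1(\alpha)\|^2+e_\Lambda^2 .
\]
By Eq.~(\ref{bal}), $P(u_1)\lesssim\Gamma\|u_1(\alpha)\|^2+e_\Lambda^2/\Gamma$. The first term on the right is $o(P(u_1))$. Hence $P(u_1)\lesssim e_\Lambda^2/\Gamma$ and $\|u_1\|\lesssim e_\Lambda/\Gamma$.

For $u_3$ we claim that $\|u_3\|^2\lesssim I(u_3)+e_\Lambda^2$. To see this, split it once more, using a small fixed $\eta>0$. Where $|h\nu|\le n-\eta$, Eq.~(\ref{rel}) gives $1+|D_\nu|^2\lesssim I_\nu$, and we integrate Eq.~(\ref{sys}) from $\tau=0$. Where $|h\nu|\ge n-2\eta$, the coefficient of $u\bar f$ in $B$ has real part at least $-C\eta$, and $-{\rm Re}\,Z_\nu\ge c$ independently of $\eta$. There also ${\rm Re}\,D_\nu\ge-\eta-C_\eta I_\nu$, since either ${\rm Re}\,D_\nu\ge0$ or $|D_\nu|^2\lesssim I_\nu+h$. Thus ${\rm Re}\,B(f,f)\ge c'\|f\|^2-C_\eta I(f)$ on this part, and the claim follows. On the support of $u_3$ we have $|{\rm Im}\,Z_\nu|\lesssim1/\Lambda\ll\Gamma$, so Eq.~(\ref{bal}) gives $\|u_3\|\lesssim e_\Lambda/\Gamma$.

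For $u_4$ we simply have ${\rm Re}\,B(u_4,u_4)\gtrsim\|u_4\|^2$. Altogether,
\begin{equation}
\|u-u_2\|\lesssim e_\Lambda/\Gamma,\qquad P(u_1)\lesssim e_\Lambda^2/\Gamma .
\label{loc}
\end{equation}

Take now $\Lambda=\sqrt K$, write $e=\delta(u)+h^{1/2}\|u\|$, and let $u^+$ be the part of $u_2$ with $\nu>0$. Let $\chi(\nu)$ be a cutoff equal to $1$ for $|\nu-K|\le3\sqrt K$ and to $0$ beyond $4\sqrt K$. Up to sources $O(e)$, Eq.~(\ref{sys}) for $u^+$ becomes
\begin{equation}
u'=v,\quad v'=-\kappa^2\,1_{\tau<d}\,u,\quad v(\alpha)=\tilde Zu(\alpha),
\label{mod}
\end{equation}
with $\tilde Z=-\chi F(t)/\mu=O(h^{1/4})$.

We introduce the incident and reflected amplitudes $A_\pm=[u(0)\pm v(0)/i\kappa]/2$ and write $A=A_+$. Solving at each $\theta$, we find, up to $O(e)$,
\begin{align*}
v(\alpha)&=i\kappa(e^{i\kappa d}A_+-e^{-i\kappa d}A_-),\\
u(\alpha)&=e^{i\kappa d}A_++e^{-i\kappa d}A_-+(\alpha-d)v(\alpha).
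\end{align*}
Since $v(\alpha)=O(h^{1/4}\|u\|)$, the field $u^+$ equals $2e^{i\kappa d}A+O(h^{1/4}\|u\|+e)$ both at $\tau=\alpha$ and on the boundary. Insert this into $v(\alpha)=\tilde Zu(\alpha)$. Using Eq.~(\ref{com}) and $\tilde Z^2=O(h^{1/2})$, we get
\begin{equation}
A_-=e^{2i\kappa d}e^{2i\tilde Z/\kappa}A+O(e).
\label{refl}
\end{equation}

The condition $v(0)=Du(0)$ and Debye's formula for $J_\nu$ give $A_+=e^{2i\Phi}(1+O(h^{1/2}))A_-$. Here
$\Phi=\sqrt{n^2k^2-\nu^2}-\nu\arccos(\nu/nk)-\pi/4$. Expansion about $\nu=nk\cos\beta$ gives
\[
2\Phi=2nk\sin\beta-\frac\pi2-2\beta\nu+\frac{(t-t_0)^2}{2\kappa\mu}+O(h^{1/2}).
\]
It follows that $\|A\|$ and $\|u^+\|$ are comparable up to $O(e)$, and that $A=UA+O(e)$, where
\begin{equation}
\begin{gathered}
U=e^{i(2nk\sin\beta-\pi/2)}e^{-2i\beta L}e^{2i\kappa d}e^{iG(L)},\\
G=\chi\,[(t-t_0)^2-4F(t)]/2\kappa\mu .
\end{gathered}
\end{equation}
We have used that $G$ and its two terms obey Eq.~(\ref{com}) with $\Lambda=\sqrt K$. The factor $e^{-2i\beta L}$ is a rotation, and its $N$th power is $(-1)^{j\sigma}$. Hence $U^N=e^{i\Theta(k)+iV}e^{iNG}+O(h^{1/2})$, and
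\begin{equation}
e^{iNG(L)}A=e^{-i\Theta(k)-iV(\theta)}A+O(e).
\label{map}
\end{equation}
This is the desired map.

To prove (i), consider first any sequence with $k$ of the form (\ref{res}), ${\rm Im}\,E>0$, $\|u\|=1$ and $\delta(u)=o(1/\mu)$. Then $e=o(1/\mu)$, and Eq.~(\ref{loc}) holds whenever $\mu\ll\Lambda\le\sqrt K$. Thus $\|A\|$ stays away from zero, and the weight of $u$ at $|t|>M$ is arbitrarily small for large fixed $M$ and large $K$. The same is true of $A=\frac12e^{-i\kappa d}u^+(\alpha)+o(1)$, by Eq.~(\ref{com}).

Apply a smooth cutoff $b(t/M)$ to Eq.~(\ref{map}). On its support $G=O_M(1/\mu)$, and $e^{i\Theta(k)}=1+O(1/\mu)$. Therefore
\[
\|(e^{iV}-1)bA\|\le C_M/\mu .
\]
By Eq.~(\ref{cond}), $|e^{iV}-1|\gtrsim\min_l|\theta-\theta_l|$. The profiles $\mu^{-1/2}e^{-iK\theta}A$, as functions of $x=\mu(\theta-\theta_l)$, are thus confined in both $x$ and $t$. A subsequence converges strongly in $L^2(\mathbb R)$ at every vertex, with no loss of norm. The relation $A=UA+o(1)$ and the symmetry under rotation by $\pi$ connect all vertices, so the limits equal one function $\varphi\ne0$ up to phases.

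Subtract $A$ from both sides of Eq.~(\ref{map}) and multiply by $2\kappa\mu/iN$. Test the result against a Schwartz function of $x$ with compactly supported Fourier transform, multiplied by $e^{iK\theta}$ and periodized. In the limit we obtain
\[
[(t-t_0)^2-4F(t)]\varphi=(E-g|x|)\varphi .
\]
The test functions form a core for the adjoint of ${\cal H}$, so $\varphi$ is an eigenfunction. This proves the converse in (i) and Eq.~(\ref{prof}).

The far field amplitude is $\sum(-i)^\nu e^{i\nu\phi}u_\nu(\alpha)/H^{(1)}_\nu(z)$, and $H^{(1)}_\nu(z)\simeq w(t)/\mu$ for $\nu>0$ and bounded $t$. The same expansions give $|H^{(1)}_\nu|^{-2}\lesssim K\,{\rm Im}\,Z_\nu$ for $|\nu|\le K-\Lambda$ and $|H^{(1)}_\nu|^{-2}\lesssim\mu^2$ for $|\nu|\ge K$. By Eq.~(\ref{loc}), the terms with $||\nu|-K|>2\Lambda$ contribute $o(\mu^2)$ to the squared norm whenever $\Lambda\gg\mu$. Bounded $t$ contributes order $\mu^2$, and Eq.~(\ref{far}) follows.

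It remains to show that these resonances exist. Around an eigenvalue $E$ draw an arbitrarily small circle in the upper half plane which avoids the spectrum of ${\cal H}$. Let ${\cal C}$ be its image under $E'\mapsto K-E'/4\kappa^2\mu$, with center $k_0$. For large $K$,
\begin{equation}
\|u\|\le C\mu\,\delta(u)\quad\mbox{for all $u$ and all } k\in{\cal C},
\label{bound}
\end{equation}
since otherwise the preceding argument would produce an eigenvalue on the circle.

At $k_0$ we construct a field which violates this bound. Given $\eta>0$, take a normalized test function $\varphi_\eta$ as above with $\|({\cal H}-E)\varphi_\eta\|\le\eta$. Place it at $\theta=0$ and $\pi$ with parity $\sigma$. The resulting $A_0$ satisfies $\|(U^N-1)A_0\|\lesssim\eta/\mu$ for large $K$. Put $A=\sum_{l=0}^{N-1}U^lA_0$. Its terms sit at different vertices, so $\|A\|$ is of order one, while $\|(U-1)A\|\lesssim\eta/\mu$. By Eq.~(\ref{com}), restricting $A$ smoothly to $|\nu-K|\le\sqrt K$ costs only $O(h^{1/2})$.

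Define $A_-$ by $v(0)=Du(0)$, and integrate the differential equations in Eq.~(\ref{mod}) from $\tau=0$. Equation (\ref{refl}), and hence the condition at $\tau=\alpha$, holds up to $O(\eta/\mu)$. Cut the result off smoothly between $|\nu-K|=\sqrt K$ and $2\sqrt K$, which leaves $u(0)$ unchanged, and add or subtract its mirror image. We obtain $u_*$ with $\|u_*\|\gtrsim1$ and $\delta(u_*)\lesssim\eta/\mu$, the constants being independent of $\eta$.

The last step uses the maximum principle, as in the passage from quasimodes to resonances\cite{TZ}. By G\aa rding's inequality, $B$ defines a Fredholm operator of index zero on $H^1$ of the layer, analytic in $k$ on and inside ${\cal C}$. Suppose that there is no resonance of our symmetry class there. Then the solution of $B_k(u,\cdot)=B_{k_0}(u_*,\cdot)$ is analytic in $k$, and Eq.~(\ref{bound}) gives $\|u_*\|\lesssim C\eta$. This is false for small $\eta$, and (i) is proved.

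For (iii), normalize $\|u\|=1$ and choose $\Lambda\ll\sqrt K$ in Eq.~(\ref{Lam}). By Eq.~(\ref{loc}), $A$ is concentrated where $G\to0$, so Eq.~(\ref{map}) gives $(e^{i\Theta+iV}-1)A\to0$. Along a subsequence on which $e^{i\Theta}$ converges, the intensity therefore concentrates on finitely many points.

The sign of $V'$ is fixed by a positive commutator argument, of the kind used for pseudospectra\cite{DSZ}. Let $\zeta(\theta)$ be a smooth cutoff inside an arc where $V'\ge c>0$. Then $f=\zeta A$ obeys Eq.~(\ref{map}) with error $O(h^{1/2})$, and $V$ may be replaced by a smooth function. Put $\gamma=-{\rm Im}\,\Theta=2Nn\Gamma\sin\beta$ and $\ell(\nu)=N\,{\rm Im}\,G$. Where $\chi=1$, the loss $\ell=2N{\cal T}/\kappa\mu$ decreases through $\gamma$ at a single point $\nu_0$. By Eq.~(\ref{Lam}), $|\ell-\gamma|\ge\gamma/2$ there for $|\nu-\nu_0|\ge\Lambda$.

Let $b=\tanh[(\nu-\nu_0)/\Lambda]$. The Fourier representation used for Eq.~(\ref{com}), carried to second order, gives $e^{iV}b(L)e^{-iV}=b(L)-V'b'(L)+O(\Lambda^{-2})$. We compare the expectation values of $b(L)$ on the two sides of Eq.~(\ref{map}) and find
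\begin{equation}
\big(b\,(e^{2\gamma-2\ell}-1)f,f\big)+{\rm Re}(V'b'f,f)=o(1/\Lambda).
\end{equation}
Commuting $\sqrt{b'}$ shows that the second term is at least $c(b'f,f)-O(\Lambda^{-2})$. Where $\chi=1$ we have $b\,(e^{2\gamma-2\ell}-1)+cb'\gtrsim1/\Lambda$, and the rest of $f$ has norm $O(h^{1/2})$. Hence $\|f\|\to0$, which proves (iii).

For $N=2$ the allowed arcs are $-\pi/4\le\theta\le0$ modulo $\pi/2$. They begin at the vertices of the rectangle and end at those of the diamond. A finite rotation of the positive component can thus only be forward from the rectangle or backward from the diamond. These are the two directions seen in Ref.~\cite{Lee05}. For the rectangle, (iii) is only a constraint, since we have not constructed the corresponding resonances.

We finally turn to (iv), which describes the onset of type-II behavior. Remove the factor $e^{it_0x}$ and write $t=t_0+s$. Since $|F(t_0+s)-F(t_0)|\lesssim|s|/\sqrt{t_0}$, the operator ${\cal H}+4F(t_0)$ is a vanishing relatively bounded perturbation of ${\cal H}_0$. The eigenvalues of ${\cal H}_0$ are simple, so its eigenfunctions persist and converge in the graph norm. For the normalized even ones this gives $|\varphi(0)|^2\to g^{1/3}/2|a'_m|$.

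Commuting ${\cal H}$ with $\eta^{-1}\sin\eta x$ and letting $\eta\to0$ shows that $x\varphi$ is also bounded in the graph norm. Thus $(|x|\varphi)''$ is $2\varphi(0)$ times a delta function, plus a term bounded in $L^2$. For $|s|\ge t_0/2$ the Fourier transformed eigenvalue equation then gives
\[
\hat\varphi=g\,s^{-4}\big[\sqrt{2/\pi}\,\varphi(0)+R(s)\big](1+o(1)),\quad\|R\|_2\lesssim1 .
\]
In ${\rm Im}\,E=4\int{\cal T}|\hat\varphi|^2dt$, the region $t>0$ contributes $O(t_0^{-8})$, and $R$ gives a relative error $O(t_0^{-1/2})$. We are left with
\[
{\rm Im}\,E\simeq\frac{8g^2|\varphi(0)|^2}{\pi}\,t_0^{-13/2}\int_0^\infty\frac{\sqrt\xi\,d\xi}{(1+\xi)^8},
\]
where $\xi=-t/t_0$. The integral is $33\pi/2048$, which gives Eq.~(\ref{tail}). By the same estimates, $\hat\varphi/w$ is asymptotic in $L^2$ to a multiple of $\xi^{1/4}(1+\xi)^{-4}\exp(-\frac{2i}{3}|t|^{3/2})$ on $\xi>0$. Stationary phase in Eq.~(\ref{far}) sets $\xi=Y^2$ and yields Eq.~(\ref{univ}). The beam shape thus loses all information on the transverse structure of these scars. In this limit the light still leaves from the vertices, so the full mismatch found in Ref.~\cite{Lee05} is outside our analysis.

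In conclusion, we have derived the type-I diamond resonances of the stadium, and their analogues on other polygons, from the Helmholtz equation. The operator (\ref{H}) determines their spectrum, internal pattern and emission. The chiral splitting is present in every member of the family, scales as $k^{-1/3}$, and has a sign fixed by the monotonicity of the loss across the critical line. The proofs cover TM polarization and straight segments comparable to the wavelength. The short wavelength limit at fixed shape remains open.

\end{document}
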